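\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\BBR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{\bf Isolated singularities of a planar equation with exponential absorption and gradient source: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We give short proofs of the three theorems of Li and V\'eron on the equation $-\Delta u+ae^{bu}=m|\nabla u|^q$ in a punctured disk. For $1<q<2$ the classification of singularities follows from an energy inequality, and uniqueness from convexity. For $q>2$ the classification follows from Morrey's inequality and one explicit family of bounded subsolutions, with a sharper conclusion and no sign assumption.}

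\tableofcontents

\section{Introduction}

In the equation
\begin{equation}\label{eq}
\CE(u):=-\Delta u+ae^{bu}-m|\nabla u|^q=0\qquad\text{in }B^*:=B_1\setminus\{0\}\subset\BBR^2,
\end{equation}
where $a,b,m>0$ and $q>1$, an absorption depending on $u$ competes with a source depending on $\nabla u$. The singularities at $0$ were described by Li and V\'eron \cite{LV}. The same question had been treated in \cite{BGV1} for the absorption $u^p$, and the later papers \cite{BV,BGV2} concern equations in which the exponential is a source. The answer depends on the position of $q$ with respect to $2$. If $q<2$ the model is the Emden equation
\[
-\Delta u+ae^{bu}=2\pi\gamma\delta_0,
\]
which V\'azquez \cite{Va} showed to be solvable for $\gamma\geq0$ exactly when $\gamma\le\frac2b$. If $q>2$ the model is the eikonal equation
\begin{equation}\label{eik}
ae^{bu}=m|\nabla u|^q.
\end{equation}

Our purpose is to prove the three main results of \cite{LV} by direct arguments. A {\it solution} of \eqref{eq} is a $C^1$ function which satisfies it in the sense of distributions; by linear regularity it is $C^2$. When we write
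\begin{equation}\label{dirac}
-\Delta u+ae^{bu}-m|\nabla u|^q=2\pi\gamma\delta_0\qquad\text{in }\CD'(B_1),
\end{equation}
it is understood that $u$, $e^{bu}$ and $|\nabla u|^q$ are locally integrable in $B_1$.

\begin{main}\label{T1}
Assume $1<q<2$, and let $u\in C^1(\overline B_1\setminus\{0\})$ be a solution of \eqref{eq} which is positive, or merely bounded from below. Then $e^{bu},|\nabla u|^q\in L^1(B_1)$, and for some $\gamma\in[0,\frac2b]$ we have \eqref{dirac} and
\begin{equation}\label{lim}
\lim_{x\to0}\frac{u(x)}{-\ln|x|}=\gamma .
\end{equation}
When $\gamma=0$, $u$ has an extension in $C^1(\overline B_1)$.
\end{main}

\begin{main}\label{T2}
Assume $1<q<2$ and $0<\gamma\le\frac2b$. Let $\phi\in C^1(\partial B_1)$, with harmonic extension $h$. Exactly one function $u\in C^1(B^*)\cap C(\overline B_1\setminus\{0\})$ satisfies \eqref{dirac} and equals $\phi$ on $\partial B_1$. It satisfies \eqref{lim} and $e^{bu},|\nabla u|^q\in L^1(B_1)$. Moreover $u-h\in C^1(\overline B_1\setminus\{0\})$.
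\end{main}

\begin{main}\label{T3}
Assume $q>2$, and let $u\in C^1(\overline B_1\setminus\{0\})$ be a solution of \eqref{eq}, of any sign. Then

\smallskip\noindent
(i) either $u(x)+\frac qb\ln|x|$ is bounded in $B^*$, so that \eqref{lim} holds with $\gamma=\frac qb$,

\smallskip\noindent
(ii) or $u$ has an extension in $C^{0,\alpha}(\overline B_1)$, where $\alpha=\frac{q-2}{q-1}$.
\end{main}

Theorem \ref{T3} is stronger than its counterpart in \cite{LV}, which concerns positive solutions and gives only the limit in (i) and the exponent $1-\frac2q$ in (ii). We have also corrected two points in the statements of \cite{LV}. The factor $\gamma$ in \eqref{dirac} is missing there, by a misprint. Secondly, Theorem \ref{T2} is stated there with $u\in C^1(\overline B_1\setminus\{0\})$. By our statement this holds if and only if $h\in C^1(\overline B_1)$. That is the case when $\phi'$ is H\"older continuous, but not for every $\phi\in C^1$; see the remark at the end of Section 3.

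The only earlier proofs that we know are those of \cite{LV}. For Theorem \ref{T3} they use V\'azquez's stability theorem, a study of radial solutions, two Bernstein estimates, an auxiliary solution built from truncated equations, and moving planes. None of these is needed here. An unbounded solution is large on a sequence of small circles, so it lies above every bounded subsolution that it dominates on $\partial B_1$. The new point is that there are explicit bounded subsolutions which increase to $-\frac qb\ln|x|-M$ (Lemma \ref{sub}). This proof uses only Sections 2 and 4.

For Theorems \ref{T1} and \ref{T2}, the proofs in \cite{LV} rest on V\'azquez's theory of measure data and, for uniqueness, on sharp asymptotics of $\nabla u$ and a discussion of three ranges of $\gamma$. We show at the outset that $\nabla u\in L^s$ for all $s<2$, which reduces the classification to the removal of a point for a subharmonic function. Uniqueness follows from one convex combination, with no information on the gradient.

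Several ingredients are borrowed. The Keller--Osserman barrier of Proposition \ref{KO} is the one in \cite{LV}, and the two barriers in Theorem \ref{exist} are variants of functions used there. Lemma \ref{osc} is the argument of Dall'Aglio and Porretta \cite[Section 3]{DP}, and the exponent $\alpha$ appears in \cite{CLP}. The use of a Riesz measure is in the spirit of Brezis and Lions \cite{BL}. Convex combinations are a standard route to uniqueness for viscous Hamilton--Jacobi equations, as in Lasry and Lions \cite{LL}. All these steps are proved below. We take for granted only textbook facts on Sobolev spaces, the Laplacian and subharmonic functions, and Schaefer's fixed point theorem.

\section{A priori estimates}

We write $r=|x|$ and $L(x)=\ln\frac1{|x|}$, so that $-\Delta L=2\pi\delta_0$, and we set $A_\rho=\{\frac\rho2\le r\le\rho\}$. The constant $C$ may change from line to line.

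\begin{lemma}\label{comp}
Let $\Omega$ be a bounded open set and let $v,w\in C^2(\Omega)$ satisfy $\CE(v)\le0\le\CE(w)$. If $\limsup_{x\to\partial\Omega}(v-w)\le0$, then $v\le w$ in $\Omega$.
\end{lemma}

\begin{proof}
Otherwise $v-w$ has a positive interior maximum. At that point $\nabla v=\nabla w$, $-\Delta v\ge-\Delta w$ and $e^{bv}>e^{bw}$. Hence $\CE(v)>\CE(w)$, a contradiction.
\end{proof}

\begin{proposition}\label{KO}
Let $p=\max\{2,q\}$. Every solution of \eqref{eq} satisfies
\begin{equation}\label{ko}
e^{bu(y)}\le C|y|^{-p}\qquad\text{for }0<|y|\le\tfrac12 .
\end{equation}
\end{proposition}

\begin{proof}
Let $R=\frac{|y|}2$. In $B_R(y)$ put $d(x)=R/(R^2-|x-y|^2)\ge1$ and $w=\frac pb\ln d+M$. Since $|\nabla\ln d|\le2d$ and $\Delta\ln d=4d^2$,
\[
\CE(w)\ge\Big(ae^{bM}-\frac{4p}b-m\Big(\frac{2p}b\Big)^q\Big)d^p\ge0
\]
for $M=M(a,b,m,q)$ large. As $w\to\infty$ at $\partial B_R(y)$, Lemma \ref{comp} gives $u(y)\le w(y)=\frac pb\ln\frac2{|y|}+M$.
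\end{proof}

\section{Singular solutions in the case $1<q<2$}

Throughout this section $1<q<2$.

\subsection{Local estimates}

The first lemma records the usual energy inequality and bootstrap for a subquadratic gradient term.

\begin{lemma}\label{reg}
Let $\Omega$ be a disk or an annulus, $D\subset\BBR^2$ an open set and $s>q$. Let $w\in W^{1,s}(\Omega\cap D)$ vanish on $\partial\Omega\cap D$, which may be empty, and satisfy
\[
|\Delta w|\le g+2m|\nabla w|^q\quad\text{in }\Omega\cap D,\qquad\text{where }g\in L^4(\Omega\cap D).
\]
(i) If $w$ is Lipschitz, then for all $\zeta\in C_c^\infty(D)$,
\[
\int_\Omega\zeta^2|\nabla w|^2\le C(m,q)\int_\Omega\Big(w^2|\nabla\zeta|^2+\zeta^2g|w|+\zeta^2|w|^{\frac2{2-q}}\Big).
\]
(ii) For every compact $S\subset D$ we have $w\in C^{1,\frac12}(\overline\Omega\cap S)$. Its norm is controlled by $m,q,s$, the sets, and bounds for $\|w\|_{W^{1,s}}$ and $\|g\|_{L^4}$.
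\end{lemma}

\begin{proof}
(i) Multiplying $-\Delta w$ by $\zeta^2w$ gives
\[
\int_\Omega\zeta^2|\nabla w|^2\le\int_\Omega\Big(2|\zeta\nabla w|\,|w\nabla\zeta|+\zeta^2g|w|+2m\zeta^2|w|\,|\nabla w|^q\Big).
\]
By Young's inequality the factors containing $\nabla w$ can be absorbed on the left.

(ii) We may assume $s\le4q$. For $\zeta\in C_c^\infty(D)$ we have $\zeta w\in W^{1,s}_0(\Omega)$ and $\Delta(\zeta w)\in L^{s/q}(\Omega)$. The $L^p$ theory of the Dirichlet problem \cite[Chapter 9]{GT} and Sobolev's inequality bound $\zeta w$ in $W^{2,s/q}$, and then in $W^{1,t}$ for every finite $t$ with $\frac1t\ge\frac qs-\frac12$. Since $s>q$,
\[
\frac qs-\frac12<\frac1s-\Big(\frac1q-\frac12\Big).
\]
Thus, after shrinking $D$, we can lower $\frac1s$ by the fixed amount $\frac1q-\frac12>0$, or down to $\frac1{4q}$. In finitely many steps we reach $s=4q$, and then $\zeta w$ is bounded in $W^{2,4}\subset C^{1,\frac12}$.
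\end{proof}

For $f\in L^1(B_{1/2})$ let
\[
N[f](x)=\frac1{2\pi}\int_{B_{1/2}}L(x-y)f(y)\,dy,\qquad x\in B_{1/2}.
\]
Then $-\Delta N[f]=f$, and $\nabla N[f]\in L^s$ for all $s<2$ by Young's convolution inequality. If $f\in L^t$ for some $t>1$, then $N[f]$ is bounded and continuous, by H\"older's inequality.

\begin{lemma}\label{pot}
If $u\in C^1(B^*)$ satisfies \eqref{dirac} for some $\gamma\in\BBR$, then \eqref{lim} holds.
\end{lemma}

\begin{proof}
By Weyl's lemma,
\[
u=\gamma L+mN[|\nabla u|^q]-aN[e^{bu}]+\eta
\]
with $\eta$ harmonic in $B_{1/2}$. Hence $\nabla u\in L^s(B_{1/2})$ for $q<s<2$, and so $N[|\nabla u|^q]$ is bounded. It remains to see that $N[e^{bu}]=o(L)$. For $x,y\in B_{1/2}$ write
\[
L(x-y)=\ln\frac1{\max\{|x-y|,|x|/2\}}+\ln_+\frac{|x|}{2|x-y|}.
\]
The first term, divided by $L(x)$, lies in $[0,2]$ and tends to $0$ as $x\to0$ for each $y\ne0$. By dominated convergence it contributes $o(L(x))$. The second term has integral $\frac\pi8|x|^2$ over $y\in\BBR^2$. It vanishes unless $|y|>|x|/2$, and there $e^{bu(y)}\le C|x|^{-2}$ by \eqref{ko}. So it contributes $O(1)$.
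\end{proof}

\subsection{Existence}

Let $\sigma=1-\frac q2$ and, for $k>0$, let $\psi_k=kL-r^\sigma$. This function is superharmonic. Since $2-\sigma>q$, there is $c_k>0$ such that
\begin{equation}\label{psi}
-\Delta\psi_k-m|\nabla\psi_k|^q\ge\sigma^2r^{\sigma-2}-m(k+1)^qr^{-q}\ge-c_k\qquad\text{in }B^*.
\end{equation}
We also note that the harmonic extension $h$ of $\phi\in C^1(\partial B_1)$ satisfies
\begin{equation}\label{h}
\nabla h\in L^t(B_1)\qquad\text{for all }t<\infty .
\end{equation}
Indeed $h_\theta$ is the Poisson integral of $\phi'$, hence bounded, and it is conjugate to $rh_r$. Therefore $|\nabla(rh_r)|=|\nabla h_\theta|\le\frac C{1-r}$, which gives $|\nabla h|\le C\ln\frac2{1-r}$.

\begin{theorem}\label{exist}
Let $0<\gamma\le\frac2b$ and $\phi\in C^1(\partial B_1)$. There is a solution $u$ of \eqref{eq} satisfying \eqref{lim}, such that $u-h$ belongs to $C^1(\overline B_1\setminus\{0\})$ and vanishes on $\partial B_1$.
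\end{theorem}

\begin{proof}
{\it Step 1: barriers.} Put
\[
H=h+\gamma L,\qquad \underline u=\gamma L-\frac2b\ln(1+L)-M,\qquad \overline u=\psi_\gamma+M .
\]
In $B^*$ we have $\Delta\underline u=\frac2br^{-2}(1+L)^{-2}$ and $e^{b\underline u}\le e^{-bM}r^{-2}(1+L)^{-2}$. Together with \eqref{psi}, this allows us to fix $M$ so large that
\[
\CE(\underline u)\le0\le\CE(\overline u)\qquad\text{and}\qquad\underline u\le H\le\overline u\qquad\text{in }B^*.
\]

{\it Step 2: solutions in annuli.} Let $\Omega_n=\{\frac1n<r<1\}$, $n\ge2$. For $w\in C^1(\overline\Omega_n)$ let $Tw\in W^{2,4}(\Omega_n)$ be the solution of
\[
-\Delta(Tw)=m|\nabla(H+w)|^q-ae^{b(H+w)}\ \text{ in }\Omega_n,\qquad Tw=0\ \text{ on }\partial\Omega_n.
\]
By \eqref{h}, $T$ is a continuous compact map of $C^1(\overline\Omega_n)$ into itself. Schaefer's theorem \cite[Theorem 11.3]{GT} states that such a map has a fixed point if the solutions of $w=tTw$, $0<t\le1$, form a bounded set.

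If $w=tTw$, then $H+w$ solves \eqref{eq} in $\Omega_n$ with $(ta,tm)$ in place of $(a,m)$. The corresponding operator is $-(1-t)\Delta+t\CE$. Since $\underline u$ is subharmonic and $\overline u$ is superharmonic, they are still a subsolution and a supersolution. Lemma \ref{comp} gives
\begin{equation}\label{trap}
\underline u\le H+w\le\overline u\qquad\text{in }\Omega_n.
\end{equation}
Consequently
\begin{equation}\label{unif}
|w|\le\overline u-\underline u,\qquad|\Delta w|\le g+2m|\nabla w|^q,\qquad g:=ae^{b\overline u}+2m|\nabla H|^q .
\end{equation}
We apply Lemma \ref{reg} with $\Omega=\Omega_n$ and $D=\BBR^2$. Part (i) bounds $w$ in $W^{1,2}(\Omega_n)$, and part (ii) then bounds it in $C^1(\overline\Omega_n)$, independently of $t$. So $T$ has a fixed point $w_n$.

{\it Step 3: the limit.} The bounds \eqref{unif} do not depend on $n$. Lemma \ref{reg}, now with $\Omega=B_1$ and sets $D$ of the form $\{r>\rho\}$, bounds $w_n$ in $C^{1,\frac12}$ on each compact subset of $\overline B_1\setminus\{0\}$, for $n$ large. A subsequence converges in $C^1$ on these sets to a function $w$. Then $u=H+w$ solves \eqref{eq}, and \eqref{trap} gives \eqref{lim}.
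\end{proof}

\subsection{Classification of isolated singularities}

The following local statement contains Theorem \ref{T1}, where $u$ is assumed to be $C^1$ up to $\partial B_1$.

\begin{theorem}\label{class}
A solution $u$ of \eqref{eq} which is bounded from below satisfies \eqref{dirac} and \eqref{lim} for some $\gamma\in[0,\frac2b]$. If $\gamma=0$ it has an extension in $C^1(B_1)$.
\end{theorem}

\begin{proof}
{\it Step 1: the gradient term.} Let $\rho\le\frac14$ and $D=\{\frac\rho4<r<2\rho\}$. By \eqref{ko} and the lower bound, $|u|\le C|\ln\rho|$ and $g:=ae^{bu}\le C\rho^{-2}$ in $D$. Take $\zeta\in C_c^\infty(D)$ with $\zeta=1$ on $A_\rho$, $0\le\zeta\le1$ and $|\nabla\zeta|\le C/\rho$. Lemma \ref{reg}(i) with $\Omega=B_1$, followed by H\"older's inequality, gives
\[
\int_{A_\rho}|\nabla u|^2\le C|\ln\rho|^2,\qquad\int_{A_\rho}|\nabla u|^s\le C\rho^{2-s}|\ln\rho|^s\quad(q<s<2).
\]
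Summing over $\rho=2^{-j}$ we obtain $u\in W^{1,s}(B_{1/2})$. In particular $N[|\nabla u|^q]$ is bounded and continuous.

{\it Step 2: the Dirac mass.} In $B_{1/2}\setminus\{0\}$ the continuous function
\[
v=u-mN[|\nabla u|^q]-\frac2bL
\]
satisfies $\Delta v=ae^{bu}\ge0$, and it is bounded from above by \eqref{ko}. A subharmonic function which is bounded from above in a punctured disk extends subharmonically to the disk. The extension is locally integrable and its Laplacian is a nonnegative Radon measure \cite[Sections 2.5, 3.6 and 3.7]{Ra}. Hence $e^{bu}$ is integrable near $0$, and
\[
\Delta v=ae^{bu}+2\pi\kappa\delta_0\quad\text{in }\CD'(B_{1/2})\qquad\text{for some }\kappa\ge0.
\]
This gives \eqref{dirac} with $\gamma=\frac2b-\kappa\le\frac2b$. Lemma \ref{pot} yields \eqref{lim}, and $\gamma\ge0$ because $u$ is bounded from below.

{\it Step 3: the case $\gamma=0$.} Now the equation holds across $0$, and $e^{bu}\le Cr^{-1/4}$ in $B_{1/2}$ by \eqref{lim}. Lemma \ref{reg}(ii), with $\Omega=B_1$, $D=B_{1/2}$ and $g=ae^{bu}$, shows that $u$ is $C^1$ near $0$.
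\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{uniq}
Let $u,v\in C(\overline B_1\setminus\{0\})$ be solutions of \eqref{eq} which satisfy \eqref{lim} with the same $\gamma>0$. If $u\le v$ on $\partial B_1$, then $u\le v$ in $B^*$.
\end{theorem}

\begin{proof}
Let $c=c_{\gamma+1}$ be the constant in \eqref{psi}. Both $v$ and $\psi_{\gamma+1}-v$ are bounded from below, since they tend to $\infty$ at $0$. For $M$ large, $\psi=\psi_{\gamma+1}+M$ therefore satisfies
\[
abe^{bv}(\psi-v)\ge c\qquad\text{in }B^*.
\]
For $0<\eps<1$ put $z=(1-\eps)v+\eps\psi\ge v$. By the convexity of $\xi\mapsto|\xi|^q$ and of the exponential,
\begin{align*}
-\Delta z-m|\nabla z|^q&\ge-(1-\eps)ae^{bv}-\eps c,\\
ae^{bz}&\ge ae^{bv}+\eps abe^{bv}(\psi-v)\ge ae^{bv}+\eps c .
\end{align*}
Adding these, $\CE(z)\ge0$. Moreover $z\ge u$ on $\partial B_1$, and also near $0$ because $z/L\to\gamma+\eps$. Lemma \ref{comp} gives $u\le z$, and we let $\eps\to0$.
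\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The solution given by Theorem \ref{exist} is bounded from below. By Theorem \ref{class} it satisfies \eqref{dirac}, and \eqref{lim} shows that the coefficient is the prescribed $\gamma$. Near $\partial B_1$ the function $e^{bu}$ is bounded, and $|\nabla u|^q$ is integrable by \eqref{h}. Any other solution of the problem satisfies \eqref{lim} by Lemma \ref{pot}, so it coincides with $u$ by Theorem \ref{uniq}.
\end{proof}

\noindent{\it Remark.} One cannot replace $u-h$ by $u$ in the last assertion of Theorem \ref{T2}. Take $\phi(\theta)=\sum_{n\ge2}\frac{\cos n\theta}{n^2\ln n}$. A sine series whose coefficients decrease and are $o(1/n)$ converges uniformly \cite[Chapter V, \S1]{Zy}, so $\phi\in C^1(\partial B_1)$. But on the ray $\theta=0$ we have $h_r=\sum_{n\ge2}\frac{r^{n-1}}{n\ln n}\to\infty$ as $r\to1$. Hence the unique solution has an unbounded gradient near $\partial B_1$.

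\section{Singular solutions in the case $q>2$}

Throughout this section $q>2$ and $\alpha=\frac{q-2}{q-1}\in(0,1)$.

\subsection{Subsolutions of eikonal type}

Up to a suitable additive constant, $-\frac qb\ln(r+\eps)$ solves the eikonal equation \eqref{eik}; see \cite[Section 4.1]{LV}. Near $0$ its gradient is bounded and its Laplacian tends to $-\infty$, so it is not a subsolution of \eqref{eq}. Replacing $r$ by a small power of $r$ makes the gradient term dominate at every scale.

\begin{lemma}\label{sub}
There exist $\beta>0$ and $M_0$ such that, for all $M\ge M_0$ and $0<\eps<1$, the bounded function
\[
w_\eps=-\frac q{b\beta}\ln(r^\beta+\eps)-M
\]
satisfies $\CE(w_\eps)\le0$ in $B^*$.
\end{lemma}

\begin{proof}
Let $0<\beta\le\alpha$, $k=\frac qb$ and $\tau=\frac{r^\beta}{r^\beta+\eps}$. Then $\frac12r^\beta\le\tau<1$, so that $\tau^{1-q}r^{q-2}\le2^{q-1}$. From $rw_\eps'=-k\tau$ and $r\tau'=\beta\tau(1-\tau)$ we get
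\[
|\nabla w_\eps|^q=k^q\Big(\frac\tau r\Big)^q,\qquad
-\Delta w_\eps=\frac{k\beta\tau(1-\tau)}{r^2}\le2^{q-1}k\beta\Big(\frac\tau r\Big)^q .
\]
Also $e^{bw_\eps}=e^{-bM}\tau^{q/\beta}r^{-q}\le e^{-bM}(\tau/r)^q$. Therefore
\[
\CE(w_\eps)\le\big(2^{q-1}k\beta+ae^{-bM}-mk^q\big)\Big(\frac\tau r\Big)^q ,
\]
which is negative for $\beta$ small and $M$ large, independently of $\eps$.
\end{proof}

\subsection{Oscillation of solutions}

\begin{lemma}\label{osc}
If $u$ is a solution of \eqref{eq} and $\overline B_{2\rho}(y)\subset B^*$, then
\[
\osc_{\overline B_\rho(y)}u\le C\Big(\rho^\alpha+\rho\sup_{B_{2\rho}(y)}e^{bu/q}\Big),\qquad C=C(a,m,q).
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_{2\rho}(y))$ with $\zeta=1$ on $B_\rho(y)$, $0\le\zeta\le1$ and $|\nabla\zeta|\le2/\rho$. Multiply \eqref{eq} by $\zeta^2$. By Young's inequality and $\zeta^q\le\zeta^2$,
\begin{align*}
m\int\zeta^2|\nabla u|^q&=2\int\zeta\,\nabla u\cdot\nabla\zeta+a\int\zeta^2e^{bu}\\
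&\le\frac m2\int\zeta^2|\nabla u|^q+C\rho^2\Big(\rho^{-\frac q{q-1}}+\sup_{B_{2\rho}(y)}e^{bu}\Big).
\end{align*}
We conclude by Morrey's inequality $\osc_{\overline B_\rho(y)}u\le C\rho^{1-\frac2q}\|\nabla u\|_{L^q(B_\rho(y))}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

{\it Case 1: $u$ is not bounded from above.} By Lemma \ref{osc} and \eqref{ko}, the oscillation of $u$ on $B_{|y|/4}(y)$ is bounded independently of $y$, for $0<|y|\le\frac13$. Each circle $\partial B_\rho$ with $\rho\le\frac13$ is covered by a fixed number of these disks, so $\osc_{\partial B_\rho}u\le C$. Since $u$ is not bounded from above near $0$, there are radii $\rho_n\to0$ such that
\[
\min_{\partial B_{\rho_n}}u\to\infty .
\]
Fix $M\ge M_0$ such that $u\ge-M$ on $\partial B_1$, and let $0<\eps<1$. Then $w_\eps\le u$ on $\partial B_1$. As $w_\eps$ is bounded, we also have $w_\eps\le u$ on $\partial B_{\rho_n}$ for $n$ large. Lemmas \ref{sub} and \ref{comp} give $w_\eps\le u$ in $B_1\setminus B_{\rho_n}$. Letting $n\to\infty$ and then $\eps\to0$, we obtain
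\[
u\ge\frac qbL-M\qquad\text{in }B^*.
\]
Together with \eqref{ko}, this proves (i).

\medskip\noindent
{\it Case 2: $u$ is bounded from above.} Lemma \ref{osc} now gives
\begin{equation}\label{h1}
\osc_{\overline B_\rho(y)}u\le C\rho^\alpha\qquad\text{for }0<4\rho\le|y|\le\tfrac12 .
\end{equation}
Covering $A_\rho$ by a fixed number of disks, we get $\osc_{A_\rho}u\le C\rho^\alpha$ for $\rho\le\frac12$. Summing over the annuli $A_{2^{-j}\rho}$, $j\ge0$, gives
\begin{equation}\label{h2}
\osc_{\overline B_\rho\setminus\{0\}}u\le C\rho^\alpha .
\end{equation}
Let $0<|x|\le|y|\le\frac12$. If $4|x-y|\le|y|$ we use \eqref{h1} with $\rho=|x-y|$, and otherwise we use \eqref{h2} with $\rho=|y|$. In both cases $|u(x)-u(y)|\le C|x-y|^\alpha$. Since $u\in C^1(\overline B_1\setminus\{0\})$, this proves (ii).\qed

\end{document}
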